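# Three-Body Contact in the rf Tail of a Strongly Interacting Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fermions with two spin states and a large scattering length, the leading high-frequency tail of the radio-frequency (rf) spectrum is fixed by the contact. We extend its operator product expansion through the first term that involves three atoms. Two further two-body terms are followed by a term proportional to the three-body contact. It falls off as $\omega^{-3.7727}$ without final-state interactions and as $\omega^{-4.7727}$ with resonant ones. All coefficients are obtained analytically, the three-body ones as explicit one-dimensional integrals. The same method gives the Efimov term for fermions with three spin states and corrects the published Efimov term for bosons.

---

A gas of atoms with a large scattering length has no small coupling constant, but its response at high frequency is calculable. During a short time only a few atoms can influence one another. The response therefore factors into few-body coefficients and numbers that describe short-range correlations in the gas. The first such number is Tan's contact [1], the expectation value of a local two-body operator [2].

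In rf spectroscopy, a field with Rabi frequency $\Omega$ and detuning $\omega$ converts atoms of type 2, in a mixture of types 1 and 2, into type 3. We set $\hbar=m=1$ and normalize the transition rate by $\int d\omega\,I(\omega)=\pi\Omega^2N_2$. Braaten, Kang, and Platter [3] used the short-time operator product expansion (OPE) to show that

$$
I(\omega)\to\frac{\Omega^2}{4\pi\omega^2}f(\omega)\,C,\qquad
f(\omega)=\frac{\delta^2\sqrt{\omega}}{a_{13}^{-2}+\omega},
\tag{1}
$$

where $C$ is the contact, the $a_{ij}$ are scattering lengths, and $\delta=a_{12}^{-1}-a_{13}^{-1}$. For $a_{13}\to0$, $f=\sqrt\omega$, which gives the $\omega^{-3/2}$ tail of Ref. [4]. This tail is now a standard way to measure $C$ [5].

Later work treated two dimensions [6], $p$-wave resonances, including a subleading two-body term [7], and transitions to a final-state dimer [8]. The next two-body operator for $s$-wave fermions was related to the effective range and to the momentum distribution [9,10]. Three-body terms in the rf tail were found for systems with Efimov or super-Efimov states [11,12].

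The two-component Fermi gas has no Efimov states, but Werner and Leyronas showed that it has a three-body contact [13]. The number of triplets of types 1,1,2 with hyperradius $(\frac23\sum r_{ij}^2)^{1/2}<\epsilon$ tends to $C_{112}\,\epsilon^{2s+2}$ as $\epsilon\to0$, where $s=1.772724$. The contact $C_{122}$ is defined in the same way. Their sum has been calculated at high temperature [14] and recently measured through atom loss [15]. To our knowledge, its contribution to the rf spectrum has not been determined.

In this paper we derive the three terms that follow Eq. (1), the last of which is proportional to $C_{112}$ and $C_{122}$. The result is Eq. (15). We then solve the Efimov matching problem left open in Ref. [3], and test the method against the numerical results of Ref. [11].

We consider a homogeneous stationary state in the zero-range limit. With $V=\int d^3r\,\psi_3^\dagger\psi_2$, the rate for a state of energy $E$ is

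$$
I(\omega)=\Omega^2\,\mathrm{Im}\,G(\omega+i0),\qquad
G(z)=\langle V^\dagger(H-E-z)^{-1}V\rangle .
\tag{2}
$$

As in Ref. [3], we take the OPE to be an asymptotic expansion of $G$ at large complex $z$ and continue it term by term to the positive axis. Its coefficients are independent of the state, so those of $n$-body operators can be matched on $n$ atoms.

The operators are ordered by their scaling dimensions [16]. The contact has dimension 4. The lowest three-body operators, $C_{112}$ and $C_{122}$, involve relative angular momentum $l=1$ and have dimension $2s+5=8.55$. The next have $l=0$ and dimension $2s'+5$, with $s'=2.166$. Four-body operators start at dimension 10.02 [13]. Matching on at most three atoms therefore determines every term through dimension $2s+5$.

The matching rests on an exact expression for $G$ in a few-atom eigenstate, which we normalize in a periodic box. Let $G_0(E)=(H_0-E)^{-1}$ be the free resolvent, and let $\tau$ restrict a wave function to the coincidence of each interacting pair. The zero-range resolvent is [17]

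$$
(H-E)^{-1}=G_0+4\pi\,G_0\tau^\dagger M(E)^{-1}\tau G_0 .
\tag{3}
$$

The Skorniakov–Ter-Martirosian operator $M$ acts on pair amplitudes. It depends on the scattering lengths only through diagonal terms $-a_{ij}^{-1}$, and

$$
\Delta\equiv M(E+z)-M(E)=-4\pi\,\tau\,[G_0(E+z)-G_0(E)]\,\tau^\dagger .
$$

An eigenstate has the form $\Psi=G_0(E)\tau^\dagger\xi$, with $M(E)\xi=0$ and $\|\xi\|^2=C$.

The state $V\Psi$ has the same form, with amplitude $\eta=V\xi$. Let $\chi$ be the part of $\eta$ on the 13 pairs, so that $\|\chi\|^2=C$. The state obeys the boundary condition with scattering length $a_{12}$ on both the 12 and the 13 pairs. It vanishes at 23 coincidences, by antisymmetry. Hence

$$
M(E)\,\eta=\delta\,\chi .
$$

The identity $zG_0(E+z)G_0(E)=G_0(E+z)-G_0(E)$ gives

$$
\tau G_0(E+z)V\Psi=-\frac{\Delta\eta}{4\pi z},\qquad
\langle V\Psi|G_0(E+z)|V\Psi\rangle=-\frac{N_2}{z}-\frac{\langle\eta|\Delta|\eta\rangle}{4\pi z^2}.
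$$

We insert these into Eq. (3) and use $\Delta\eta=M(E+z)\eta-\delta\chi$. The terms $\langle\eta|M(E+z)|\eta\rangle$ cancel, leaving

$$
G(z)=-\frac{N_2}{z}+\frac{\langle\chi|F(S)|\chi\rangle}{4\pi z^2},\qquad
F(S)=-\delta+\frac{\delta^2}{S-a_{13}^{-1}} .
\tag{4}
$$

Here $S$ is defined so that $(S-a_{13}^{-1})^{-1}$ is the 13 block of $M(E+z)^{-1}$. For $a_{13}\to0$, $F(S)=a_{12}^{-1}-S$.

For two atoms with relative energy $e$, we have $S=\sqrt{-z-e}$. This reproduces the dimer line shape of Ref. [18]. Let $d=\lambda_0\psi_2\psi_1$ be the pair field, where $\lambda_0$ is the bare coupling, and define

$$
C^{(n)}=\int d^3r\,\big\langle d^\dagger\,(i\partial_t+\tfrac14\nabla^2)^n\,d\big\rangle ,\qquad C^{(0)}=C .
\tag{5}
$$

This operator has dimension $4+2n$ and two-atom expectation value $e^nC$. Expanding Eq. (4) in $e$ gives its coefficient in $G$:

$$
W_n(z)=\frac{1}{4\pi z^2\,n!}\,\frac{d^n}{dz^n}F(\sqrt{-z}).
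\tag{6}
$$

The case $n=0$ is the result of Ref. [3]. These terms exhaust the two-atom matrix element, so no other two-body operator contributes. In particular, $p$-wave pairs and the momentum of the pair drop out, and total derivatives vanish in a stationary state. We need $n\le2$.

For three atoms, $\chi$ is a function of the separation $\mathbf r$ between the pair and the third atom, with conjugate momentum $\mathbf k$. Let $\kappa^2=-z-E_{\rm rel}$, where $E_{\rm rel}$ is the internal energy of the initial state. Apart from the terms $-a_{ij}^{-1}$, $M$ has diagonal entries $\gamma$ and off-diagonal entries $-X$, where

$$
\gamma=\sqrt{\kappa^2+\tfrac34k^2},\qquad
(X\tilde\chi)(\mathbf k)=\int\!\frac{d^3q}{(2\pi)^3}\frac{4\pi\,\tilde\chi(\mathbf q)}{\kappa^2+k^2+q^2+\mathbf k\cdot\mathbf q}.
$$

In the final state 113, the two 13 pairs have opposite amplitudes. In the final state 123, we eliminate the 12 pair, and also the 23 pair if it interacts. For $|\kappa|$ much larger than the inverse of every large scattering length, this gives

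$$
S=\begin{cases}
\gamma+X, & \text{initial }112,\\
\gamma-X\gamma^{-1}X, & \text{initial }122,\ a_{23}=0,\\
\gamma-2X(\gamma-X)^{-1}X, & \text{initial }122,\ a_{23}\text{ large}.
\end{cases}
\tag{7}
$$

Up to a constant, $F(S)$ is then $-S$ for $a_{13}=0$ and $\delta^2S^{-1}$ for large $a_{13}$. We therefore need $\langle\chi|S^p|\chi\rangle$ for $p=1$ and $p=-1$, respectively.

Only the behavior of $\chi$ at small $r$ will matter. With $\rho=2r/\sqrt3$, write a partial wave as $\chi=(2/\sqrt3)^{3/2}h(\rho)Y_{lm}/\rho$, so that its squared norm is $\int d\rho\,|h|^2$. A term $h=A\rho^t$ produces a tail in $\tilde\chi$ whose angular average is

$$
\overline{|\tilde\chi|^2}=4\pi\,(4/3)^{t+1/2}\,|A|^2c_l(t)^2\,k^{-2t-4},
\tag{8}
$$

$$
c_0=\Gamma(t+1)\cos\frac{\pi t}{2},\qquad c_1=(t+1)\Gamma(t)\sin\frac{\pi t}{2}.
$$

We use two results of Refs. [13,14], which hold for any $a_{12}$. The leading term has $l=1$ and $t=s$, and its tail is $\mathcal M C_3/k^{2s+4}$ with $\mathcal M=2272.3$. Here $C_3$ stands for $C_{112}$ or $C_{122}$. Summing over $m$, Eq. (8) then gives

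$$
|A|^2=\mathcal N C_3,\qquad
\mathcal N=\frac{(3/4)^{s+1/2}\mathcal M}{4\pi c_1(s)^2}=117.20 .
\tag{9}
$$

The next terms in $h$ are $\rho^{s'}$ and $\rho^{s+1}/a_{12}$.

We split $F(S)$ into a diagonal part $F(\gamma)$ and a connected remainder. The diagonal part is the integral of $|\tilde\chi(\mathbf k)|^2F(\sqrt{-z-e_k})$, where $e_k=E_{\rm rel}-\frac34k^2$. Its first three Taylor terms in $e_k$ are exactly the three-atom matrix elements of the two-body terms with $n=0,1,2$. They are finite because $s>\frac32$.

After these terms are subtracted, $F$ is replaced by a function that behaves as $k^6$ for $k\ll|\kappa|$ and as $k^4$ for $k\gg|\kappa|$. Since $\frac32<s<\frac52$, the remaining integral is dominated by $k\sim|\kappa|$, where Eq. (8) applies. It is a subtracted beta integral, and contributes $|A|^2\kappa^{p-1-2t}D_p(t)$ to $\langle\chi|S^p|\chi\rangle$, with

$$
D_p(t)=\frac{c_l(t)^2}{\pi}\,
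\frac{\Gamma(-t-\frac12)\,\Gamma(t+\frac{1-p}{2})}{\Gamma(-p/2)} .
\tag{10}
$$

Every term in the connected part contains $X$. Its kernel with respect to $d^3\rho'$ is

$$
X(\boldsymbol\rho,\boldsymbol\rho')=\frac{\kappa^2K_2(\kappa R)}{2\pi^2R^2},\qquad
R^2=\rho^2+\rho'^2+\boldsymbol\rho\cdot\boldsymbol\rho',
\tag{11}
$$

which is exponentially small unless all three atoms are close. The other factors have range $1/\mathrm{Re}\,\kappa$, because $z$ is away from the spectrum. At leading order we can therefore set $h=A\rho^t$ in the connected part and ignore the box.

The connected part can be evaluated by diagonalizing $\rho\gamma$ and $\rho X$ together. We use Efimov's separation of variables [19]; related diagonalizations appear in Refs. [17,20]. Let $u$ be the separation within the pair, $R^2=u^2+\rho^2$, and $\tan\alpha=u/\rho$. The function

$$
K_{i\nu}(\kappa R)\,\varphi(\alpha)\,Y_{lm}(\hat{\boldsymbol\rho})/(u\rho)
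$$

solves the free Schrödinger equation at energy $-\kappa^2$ for $u>0$ if $\varphi''=[\nu^2+l(l+1)/\cos^2\alpha]\varphi$ and $\varphi(\pi/2)=0$. The solutions are

$$
\varphi_{l=0}=\sinh\nu(\tfrac\pi2-\alpha),\qquad
\varphi_{l=1}=\nu\cosh\nu(\tfrac\pi2-\alpha)-\tan\alpha\,\sinh\nu(\tfrac\pi2-\alpha).
$$

A free solution with pair amplitude $\chi$ behaves as $(\chi/u-\gamma\chi)/4\pi$ for $u\to0$. At the coincidence of another pair, where $\alpha=\pi/3$ and $\hat{\boldsymbol\rho}$ is reversed, it equals $X\chi/4\pi$. For $h=K_{i\nu}(\kappa\rho)$ we thus have

$$
\rho\gamma h=g\,h,\qquad \rho Xh=g\,x\,h,\qquad
g=-\frac{\varphi'(0)}{\varphi(0)},\qquad
x=-\frac{4(-1)^l\varphi(\pi/3)}{\sqrt3\,\varphi'(0)} .
$$

Explicitly,

$$
\begin{aligned}
l=0:&\quad g=\nu\coth\frac{\pi\nu}{2},&
x&=\frac{4}{\sqrt3}\,\frac{\sinh(\pi\nu/6)}{\nu\cosh(\pi\nu/2)},\\
l=1:&\quad g=\frac{1+\nu^2}{\nu}\tanh\frac{\pi\nu}{2},&
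x&=-\frac{4}{\sqrt3}\,\frac{\nu\cosh(\pi\nu/6)-\sqrt3\sinh(\pi\nu/6)}{(1+\nu^2)\sinh(\pi\nu/2)} .
\end{aligned}
\tag{12}
$$

It follows that $\rho S$ has eigenvalue $g\,\sigma(x)$, where $\sigma$ is read off from Eq. (7) and listed in Table I. For $l=1$, the condition $1+x=0$ at $\nu=is$ is the known equation for $s$. The Efimov effect in the final state 123 is confined to $l=0$, so it does not enter at this order.

The Kontorovich–Lebedev transform $\hat h(\nu)=\int_0^\infty (d\rho/\rho)\,K_{i\nu}(\kappa\rho)h(\rho)$ obeys [21]

$$
\int_0^\infty\frac{d\rho}{\rho}\,h_1h_2=\frac{2}{\pi^2}\int_0^\infty d\nu\,\nu\sinh(\pi\nu)\,\hat h_1\hat h_2 .
$$

It maps $\rho^t$ to $2^{t-2}\kappa^{-t}\Gamma(\frac{t+i\nu}2)\Gamma(\frac{t-i\nu}2)$. For $p=1$ we apply it to $h$. For $p=-1$ we write $S^{-1}=(\rho S)^{-1}\rho$ and apply it to $\rho h$. The full three-body term in $\langle\chi|S^p|\chi\rangle$ is then

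$$
|A|^2\kappa^{p-1-2t}\,Q_p(t),\qquad Q_p=D_p+J_p,
\tag{13}
$$

$$
J_p(t)=\frac{2^{2t-2-p}}{\pi^2}\int_0^\infty\! d\nu\;\nu\sinh(\pi\nu)\,g^p\,(\sigma^p-1)
\Big[\Gamma\big(b+\tfrac{i\nu}2\big)\Gamma\big(b-\tfrac{i\nu}2\big)\Big]^2,
\tag{14}
$$

where $b=t/2+(1-p)/4$. The integral converges exponentially, because $x$ decays like $e^{-\pi\nu/3}$.

We now continue to $\kappa=-i\sqrt\omega$. Then $\mathrm{Im}\,F(\sqrt{-z})=f(\omega)$ and $\mathrm{Im}\,\kappa^{-2s}=\omega^{-s}\sin\pi s$. Combining Eqs. (4), (6), (9), and (13), we obtain our main result:

$$
\boxed{\;I(\omega)\to\frac{\Omega^2}{4\pi\omega^2}\Big[f(\omega)\,C+f'(\omega)\,C^{(1)}+\tfrac12f''(\omega)\,C^{(2)}+T(\omega)\Big]\;}
\tag{15}
$$

$$
T(\omega)=(\beta_{112}C_{112}+\beta_{122}C_{122})\times
\begin{cases}\omega^{-s}, & a_{13}=0\quad(p=1),\\[2pt]
\delta^2\omega^{-s-1}, & a_{13}\text{ large}\quad(p=-1),\end{cases}
\tag{16}
$$

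$$
\beta=-\mathcal N\sin(\pi s)\,Q_p(s)=76.75\,Q_p(s).
$$

The two-body terms hold for any $\omega a_{13}^2$. Equation (16) requires $\omega a^2\gg1$ for each large scattering length. The first omitted term is smaller than $T$ by a factor of order $\omega^{s-s'}=\omega^{-0.39}$.

**Table I.** Three-body coefficients for $l=1$ and $t=s$. The diagonal terms are $D_1=0.1061$ and $D_{-1}=-0.3762$. The $J_p$ are trapezoidal sums for Eq. (14) with unit step, corrected by about $10^{-4}$ for the pole at $\nu=is$.

| Triplet | $\sigma(x)$ | $J_1$ | $\beta$, $a_{13}=0$ | $J_{-1}$ | $\beta$, $a_{13}$ large |
|---|---|---|---|---|---|
| 112 | $1+x$ | $-3.343$ | $-248$ | $3.208$ | $217$ |
| 122, $a_{23}=0$ | $1-x^2$ | $-0.0563$ | $3.8$ | $0.0499$ | $-25.0$ |
| 122, $a_{23}$ large | $1-\dfrac{2x^2}{1-x}$ | $-0.1074$ | $-0.10$ | $0.0957$ | $-21.5$ |

The first entry can be checked without the transform. Integrating the kernel (11) directly against $h=\rho^t$, after expanding in $\boldsymbol\rho\cdot\boldsymbol\rho'$, gives

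$$
J_1\big|_{\sigma=1+x}=\frac{(-1)^l\,4^t}{(2l+1)\pi}\,\Gamma(t)\,\Gamma(c)^2\,{}_2F_1\big(c,c;l+\tfrac32;\tfrac14\big),
\qquad c=\frac{t+l+2}{2},
\tag{17}
$$

for $l=0,1$. For $l=1$ and $t=s$, this series and the integral (14) both give $-3.3427$.

Without final-state interactions, Eq. (15) reads

$$
I\to\frac{\Omega^2}{4\pi}\left[\frac{C}{\omega^{3/2}}+\frac{C^{(1)}}{2\omega^{5/2}}-\frac{C^{(2)}}{8\omega^{7/2}}
+\frac{-248\,C_{112}+3.8\,C_{122}}{\omega^{3.7727}}\right].
\tag{18}
$$

The three-body term is dominated by triplets with two atoms of type 1. Exchanging the roles of the two spin states therefore probes $C_{112}$ and $C_{122}$ separately. It is also the first term that depends on $a_{23}$.

The second term is fixed by thermodynamics, since $C^{(1)}=8\pi\,\partial E/\partial r_e$, where $r_e$ is the effective range [9]. For the balanced unitary gas at zero temperature, Ref. [10] quotes densities $0.11k_F^4$ for $C$ and $0.06k_F^6$ for $2C^{(1)}$. The second term is then a relative correction of about $0.3\,E_F/\omega$. The measurement of Ref. [15], divided by $2^{s+1}$ to convert to our hyperradius, gives about $-0.08\,(E_F/\omega)^{2.27}$ for the relative size of the three-body term.

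If atoms of type 3 are already present and all three scattering lengths are large, there is also an Efimov contact $C_{123}$. It is defined by $\kappa_*\partial E/\partial\kappa_*=-2C_{123}$, where $-\kappa_*^2$ is the energy of a trimer at unitarity [11]. Reference [3] anticipated a coefficient of order $\omega^{-2}$, to be found numerically.

The derivation of Eq. (4) still applies, with $\chi$ now the part of $\eta$ that comes from 12 pairs. Only the pole terms at $z=0$ change, and they do not affect the tail. The final state is 133, so $\sigma=1+x$ and $p=-1$. At small $\rho$, the amplitude has $l=0$ and

$$
h\to A\sin\big[s_0\ln(\kappa_*\rho/2)-\theta\big],\qquad
s_0=1.00624,\quad \theta=\arg\Gamma(1+is_0)=-0.3010 .
$$

We normalize $A$ on the trimer, for which $h\propto K_{is_0}(\kappa_*\rho)$ and $\int d\rho\,K_{is_0}^2=\pi^2/(4\kappa_*\cosh\pi s_0)$. A boson trimer has two-body contact $53.097\kappa_*$ and three-body contact $\kappa_*^2$ [11,22]. For bosons with Efimov contact $C_3^B$, this gives $A^2=67.43\,C_3^B$. The 123 trimer has the same energy, and Tan's adiabatic relation assigns each of its pairs one sixth of the boson two-body contact. Hence $A^2=67.43\,C_{123}/6$.

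We write the sine as a sum of the powers $t=\pm is_0$. Only the $n=0$ two-body term needs subtracting, and Eq. (13) applies to each squared term. With $q=4^{-is_0}e^{-2i\theta}Q_p(is_0)$, the squared terms give

$$
T(\omega)=\tfrac12A^2\sinh(\pi s_0)\,|q|\,\Big(\frac{\delta^2}{\omega}\Big)^{(1-p)/2}
\sin\Big[s_0\ln\frac{\omega}{\kappa_*^2}-\arg q\Big].
\tag{19}
$$

For $p=-1$ the cross term is a finite multiple of $1/z$, which has no imaginary part. Equation (10) and a trapezoidal sum for Eq. (14) with step $\frac12$ give $4^{-is_0}Q_{-1}=-0.034+0.172\,i$. The first correction to Eq. (1) is therefore

$$
\frac{\Omega^2\delta^2}{4\pi\omega^3}\,11.6\,\sin\big[s_0\ln(\omega/\kappa_*^2)-2.37\big]\,C_{123}.
\tag{20}
$$

It falls one power of $\omega$ faster than anticipated, because of the factor $\delta^2$ in Eq. (4).

Identical bosons provide a comparison with an independent calculation. For a noninteracting final spin state, Ref. [11] wrote the three-body term as $\Omega^2G_{\rm rf}C_3^B/(2\omega^2)$ and found numerically

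$$
G_{\rm rf}=9.23-13.6\,\sin\big[s_0\ln(\omega/\kappa_*^2)+2.66\big].
\tag{21}
$$

In our notation $G_{\rm rf}C_3^B=T/2\pi$ and $p=1$. The two pairs containing the transferred atom have equal amplitudes, and both couple to the remaining pair, so $\sigma=1-x-2x^2$. The term linear in $x$ is given by Eq. (17). The $x^2$ term is a Barnes integral:

$$
J_1\big|_{\sigma=1+x^2}=\frac{4^{t+1}\Gamma(t)^4}{3\pi\,\Gamma(2t)}
\Big[{}_2F_1\big(\tfrac t2,\tfrac t2;t+\tfrac12;\tfrac34\big)-1\Big].
$$

Continuing both to $t=is_0$ gives $4^{-is_0}J_1=0.2142-0.0268\,i$.

The cross term now contains a logarithm. Shifting both powers to $t=\pm is_0+\epsilon$, the poles of the gamma functions pinch the contour at $\nu=s_0$. The connected part thus contributes $-\frac12A^2g(s_0)[\sigma(s_0)-1]\ln\kappa$ to $\langle\chi|S|\chi\rangle$, where $\sigma(s_0)=0$. This gives a constant $67.43\,g(s_0)/8=9.23$ in $G_{\rm rf}$. Equation (19) with $J_1$ in place of $Q_1$ gives the amplitude $-13.6$ and the phase $2.66$. The connected part alone therefore reproduces all three constants in Eq. (21).

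The diagonal part must also be included. By Eq. (8), it contributes $-\frac12A^2g(s_0)\ln\kappa$, which cancels the logarithm. This cancellation is required. The logarithm comes with an ultraviolet divergence, which was noted in Ref. [11], whereas Eq. (2) implies $|G(z)|\le N/|\mathrm{Im}\,z|$ for $N$ bosons. We conclude that Eq. (21) omits the diagonal part. Adding $4^{-is_0}D_1=-0.0232+0.0282\,i$ gives

$$
G_{\rm rf}=-12.1\,\sin\big[s_0\ln(\omega/\kappa_*^2)+2.53\big],
\tag{22}
$$

with no constant term.

Equation (15) adds the rf tail to the observables controlled by the three-body contact of a Fermi gas. Unlike the loss rate, it involves no nonuniversal three-body parameter. The term is small in the degenerate gas, however, and isolating it will require $C^{(2)}$ and the finite-range corrections, which we have not calculated. The dependence of its coefficient on $\omega a_{13}^2$, between the two limits in Eq. (16), is determined by Eq. (4) but remains to be evaluated.

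---

[1] S. Tan, Ann. Phys. **323**, 2952, 2971, 2987 (2008).

[2] E. Braaten and L. Platter, Phys. Rev. Lett. **100**, 205301 (2008).

[3] E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. **104**, 223004 (2010).

[4] W. Schneider and M. Randeria, Phys. Rev. A **81**, 021601(R) (2010).

[5] J. T. Stewart *et al.*, Phys. Rev. Lett. **104**, 235301 (2010); B. Mukherjee *et al.*, *ibid.* **122**, 203402 (2019).

[6] C. Langmack, M. Barth, W. Zwerger, and E. Braaten, Phys. Rev. Lett. **108**, 060402 (2012).

[7] Z. Yu, J. H. Thywissen, and S. Zhang, Phys. Rev. Lett. **115**, 135304 (2015).

[8] K. G. S. Xie *et al.*, Phys. Rev. Lett. **136**, 083402 (2026); Z. Peng and Z. Yu, arXiv:2610.41770.

[9] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[10] S. B. Emmons, D. Kang, and L. Platter, arXiv:1604.07509.

[11] E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. **106**, 153005 (2011); arXiv:1101.2854.

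[12] P. Zhang and Z. Yu, arXiv:1611.09454.

[13] F. Werner and X. Leyronas, arXiv:2211.09765.

[14] X. Leyronas and F. Werner, arXiv:2608.15324.

[15] C. Heintze *et al.*, arXiv:2612.31312.

[16] Y. Nishida and D. T. Son, Phys. Rev. D **76**, 086004 (2007).

[17] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957); R. A. Minlos and L. D. Faddeev, *ibid.* **14**, 1315 (1962).

[18] C. Chin and P. S. Julienne, Phys. Rev. A **71**, 012713 (2005).

[19] V. Efimov, Phys. Lett. B **33**, 563 (1970); F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).

[20] A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008).

[21] N. N. Lebedev, *Special Functions and Their Applications* (Dover, New York, 1972).

[22] Y. Castin and F. Werner, Phys. Rev. A **83**, 063614 (2011).
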